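\documentclass[pra,11pt,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\mc}{\mathcal}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Finite onsite symmetries protect no topological order at nonzero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether an onsite symmetry can protect topological order in the thermal state of any local Hamiltonian. Roberts, Yoshida, Kubica and Bartlett ruled this out for the exactly solvable group cohomology models. We prove three results that hold for every finite group, in every dimension and at every nonzero temperature. First, for arbitrary finite-range Hamiltonians, commuting or not, two symmetric Gibbs ensembles are connected by a low-depth strongly symmetric circuit if and only if the ordinary Gibbs states are connected by a weakly symmetric one. Second, if a Gibbs state is in the trivial phase when the symmetry is ignored, in the sense of local reversibility, then its symmetric ensemble is trivial when the symmetry is enforced. Enforcing the symmetry costs only a constant factor and an additive logarithm in depth. Third, we reduce the depth for the group cohomology models on a $D$-dimensional lattice of linear size $L$ from $O(\log L\log\log L)$ to $O(\log^{1/D}L)$, and show that this is optimal for preparation from infinite temperature.
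\end{abstract}

\maketitle

\section{Introduction}

A state has symmetry-protected topological (SPT) order if it is easy to prepare with unrestricted local gates but hard to prepare with gates that respect a symmetry. At zero temperature, onsite symmetries protect many such phases \cite{CGLW}, and some of them are resources for quantum computation. It is natural to ask how much of this protection remains in thermal equilibrium.

Roberts, Yoshida, Kubica and Bartlett \cite{RYKB} made the question precise by adapting a definition of Hastings \cite{Hastings}. They showed that a 1-form symmetry can protect a thermal phase. For onsite symmetries they showed that the group cohomology models become trivial at any $T>0$, under symmetric circuits of depth $O(\log L\log\log L)$, and they expected the same of other models. Their proof writes the Gibbs state as a mixture of ground spaces of Hamiltonians with missing terms, and the missing terms act as sinks for charge. This needs commuting projectors, and their disentangling circuit needs the cocycle form of the wavefunction. A small generic perturbation removes both features.

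Later work has clarified what a general theorem should say. Weakly symmetric channels, which may exchange charge with their environment, can destroy SPT-order that strongly symmetric channels preserve \cite{CPG,dGTS,MaWang}. Suitable mixed states catalyse transformations between SPT phases \cite{SNZ}. Thermal states spontaneously break strong symmetry, as argued in Ref.~\cite{Lessa} and since proved; see the review \cite{Wang} and the local formulations in Refs.~\cite{DLW,LYE}. Symmetry-projected thermal states have also been studied through separability \cite{ChenGrover} and quantized invariants \cite{CaoWatanabe}. They are generically entangled even at very high temperature \cite{NLS}, so they cannot be treated as mixtures of product states. To our knowledge, the no-go theorem of Ref.~\cite{RYKB} has not been extended to general noncommuting Hamiltonians.

Our first result is that strong and weak onsite symmetry define the same thermal phases (Theorem~\ref{thm:equiv}). It holds for all finite-range Hamiltonians, with no assumption on gaps, correlations or mixing times. The main step is a general replacement for the sinks of Ref.~\cite{RYKB}. We show that every Gibbs state can absorb the charge of an ancilla, through a symmetric channel of logarithmic range, while remaining almost unchanged.

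Our second and main result is the general no-go theorem (Theorem~\ref{thm:main}). Suppose that a Gibbs state is in the trivial mixed-state phase \cite{Sang,Hu} when the symmetry is ignored. Then one low-depth symmetric circuit prepares its symmetric ensemble from every state in the symmetric sector. No classification of SPT phases enters the proof.

Our third result concerns the group cohomology models themselves (Theorem~\ref{thm:opt}). Depth $O(\log^{1/D}L)$ suffices for all of them, a scaling that Ref.~\cite{RYKB} obtained for one two-dimensional example. We prove a matching lower bound for circuits that start at infinite temperature.

Section~\ref{sec2} fixes the setting and definitions. Section~\ref{sec3} constructs the sinks and proves the first result. Section~\ref{sec4} proves the other two, and section~\ref{sec5} lists open problems.

\section{Symmetric circuits and thermal states}\label{sec2}

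\subsection{The setting}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^D$, with $N=L^D$ sites and the $\ell^\infty$ distance. For $X\subseteq\Lambda$, let $X^{+r}$ be the set of sites within distance $r$ of $X$, and let $X^{-r}=\{x:\{x\}^{+r}\subseteq X\}$. Each site carries $\mathbb C^q$ with a unitary representation $u$ of a nontrivial finite group $G$, which need not be abelian. The symmetry is $S(g)=u(g)^{\otimes N}$. We assume that only the identity element acts as a scalar, so that
\begin{equation}\label{eq:kappa}
\kappa:=1-\max_{g\neq e}|\Tr u(g)|/q>0 .
\end{equation}
Elements that act as scalars can be removed by grouping sites and passing to a quotient of $G$. Other periodic lattices are covered by treating a unit cell as one site.

Hamiltonians have the form $H=\sum_x h_x$, with $h_x$ supported on $\{x\}^{+r_0}$, $\norm{h_x}\leq J$ and $[H,S(g)]=0$. We call $H$ \emph{commuting} if the terms can be chosen to commute with each other. By averaging over $G$, we can always choose a decomposition in which each term is symmetric. For $0\leq\beta<\infty$, the Gibbs state and the symmetric Gibbs ensemble of Ref.~\cite{RYKB} are
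\begin{equation}
\rho=\frac{e^{-\beta H}}{\Tr e^{-\beta H}},\qquad \rho^+=\frac{P\rho}{\Tr (P\rho)},\qquad\text{where}\quad P=\frac1{|G|}\sum_{g\in G}S(g).
\end{equation}
A state $\omega$ lies in the \emph{symmetric sector} if $P\omega=\omega$. Constants, including those in $O(\cdot)$, may depend on $D$, $G$, $u$, $r_0$ and $\beta J$, but not on $L$ or on error parameters. The letter $C$ denotes such a constant and may change from line to line. We take $L$ larger than a constant.

A \emph{gate} is a quantum channel supported on a set of sites, and a \emph{circuit} is a sequence of layers of disjoint gates. Each layer contributes one plus its largest gate diameter to the \emph{depth}. Causal cones in a circuit of depth $r$ therefore have radius at most $r$.

We often divide $\Lambda$ into \emph{cells of width $w$}. Cut each coordinate circle into an even number of intervals with lengths between $w$ and $2w$, and colour the resulting boxes by the parities of their positions. This uses $2^D$ colours, and distinct cells of one colour are more than $w$ apart. If $L<2w$ we use a single cell. Two standard facts follow.
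\begin{enumerate}
\item[(F1)] Any collection of gates, each supported within distance $\ell$ of some site, can be applied in some order in depth $O(\ell)$. Take $w=2\ell$ and merge the gates that belong to each cell.
\item[(F2)] For $w\geq2r$, a circuit of depth $r$ can be rewritten as $2^D$ layers of gates supported on the $r$-neighbourhoods of cells. In layer $k$, apply all remaining gates in the past cones of the cells of colour $k$.
\end{enumerate}
By (F2), our depth agrees up to a constant factor with that of Ref.~\cite{RYKB}, which is the number of layers times the gate radius.

\subsection{Defining triviality with and without symmetry}

A gate $\mc G$ is \emph{symmetric} (or strongly symmetric) if its Kraus operators commute with every $S(g)$. Equivalently, $\mc G(S(g)Y)=S(g)\mc G(Y)$ for all operators $Y$. In particular,
\begin{equation}\label{eq:pull}
\mc G(PY)=P\,\mc G(Y).
\end{equation}
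A \emph{symmetric circuit} consists of symmetric gates. It may use \emph{neutral} ancillas, on which $G$ acts trivially, which start in a product state and are discarded at the end. A symmetric gate dilates to a symmetric unitary with a neutral ancilla, so these are the circuits allowed in Ref.~\cite{RYKB}.

Let $\mc G^g$ be the gate obtained by conjugating the Kraus operators of $\mc G$ by $S(g)$. The gate is \emph{covariant} (or weakly symmetric) if $\mc G^g=\mc G$ for all $g$. The \emph{twirl} $|G|^{-1}\sum_g\mc G^g$ of any gate is covariant and has the same support. A \emph{covariant circuit} consists of covariant gates, and may use and discard \emph{charged} ancillas. These carry arbitrary finite-dimensional representations of $G$, and each starts in an invariant vector. We write $\ket0$ for the product of these vectors.

\begin{defn}\label{def:spt}
The ensemble $\rho^+$ is $(r,\epsilon)$ \emph{universally SPT-trivial} if there is a symmetric circuit $\mc F$ of depth at most $r$ such that $\norm{\mc F(\omega)-\rho^+}_1\leq\epsilon$ for every state $\omega$ in the symmetric sector.
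\end{defn}

This is stronger than the SPT-triviality of Ref.~\cite{RYKB}, which asks for only one input, the symmetric ensemble of a classical Hamiltonian. It also implies that any two such ensembles can be converted into each other in both directions.

Order that is present without the symmetry, such as that of a cold ferromagnet or the four-dimensional toric code, is not symmetry protected. To exclude it we use the definition of the trivial mixed-state phase by local reversibility \cite{Sang}, in the gate-by-gate form of Ref.~\cite{Hu}.

\begin{defn}\label{def:triv}
A state $\rho$ is $(r,\delta)$ \emph{trivial without symmetry} if there are a product state $\pi_0$, a circuit $\mc C_n\cdots\mc C_1$ of depth at most $r$, and for each of its gates $\mc G$ a channel $\mc G'$ with the same support, such that the states $\pi_t=\mc C_t\cdots\mc C_1(\pi_0)$ satisfy
\begin{equation}\label{eq:rev}
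\norm{\pi_n-\rho}_1+\sum_{t=1}^n\sum_{\mc G\in\mc C_t}\norm{\mc G'\mc G(\pi_{t-1})-\pi_{t-1}}_1\leq\delta .
\end{equation}
\end{defn}

No symmetry is required of $\pi_0$, $\mc G$ or $\mc G'$. For unitary circuits the sum can be made zero, and we recover the usual notion of short-range entanglement. The trivial phase corresponds to $r=\operatorname{polylog}(L)$ with $\delta$ smaller than any inverse power of $L$.

\subsection{Borrowing charged ancillas}

A symmetric circuit may not discard charged ancillas, since that would trivialize SPT-order even at zero temperature \cite{RYKB}. It may however borrow them, provided that they are returned to $\ket0$.

\begin{lem}\label{lem:anc}
Let $\hat{\mc F}$ be a circuit of depth $r$ on the system and charged ancillas, whose gates are symmetric under the joint action of $G$. There is a symmetric circuit $\mc F$ of depth $O(r)$, using only neutral ancillas, such that for all states $\omega,\omega'$,
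\begin{equation}
\norm{\mc F(\omega)-\omega'}_1\leq\norm{\hat{\mc F}(\omega\otimes\kb00)-\omega'\otimes\kb00}_1 .
\end{equation}
\end{lem}

\begin{proof}
By Eq.~(\ref{eq:kappa}), the multiplicity of an irreducible character $\chi$ in $u^{\otimes n}$ is
\begin{equation}
\frac1{|G|}\sum_g\overline{\chi(g)}\,(\Tr u(g))^n\geq\chi(e)\,q^n\left(|G|^{-1}-(1-\kappa)^n\right).
\end{equation}
This is positive for all $n\geq n_0$, where $n_0$ is a constant. Divide $\Lambda$ into cells of width $n_0$, which we call blocks. Let $\mc H_B$ and $\mc A_B$ be the system and ancilla spaces of a block $B$.

The space $\mc H_B$ contains every irreducible representation. So for a large enough neutral ancilla $\mc K_B$, the representation $\mc H_B\otimes\ket0_{\mc A}^\perp$ embeds in $\mc H_B\otimes\ket0_{\mc K}^\perp$. This gives an isometry $W_B:\mc H_B\otimes\mc A_B\to\mc H_B\otimes\mc K_B$ that intertwines the actions of $G$ and sends $\ket\psi\ket0_{\mc A}$ to $\ket\psi\ket0_{\mc K}$.

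Rewrite $\hat{\mc F}$ using (F2) with $w=2r+4n_0$, and enlarge each gate to a union of blocks. The gates in each layer remain disjoint. Replace a gate with Kraus operators $K_i$ by the gate with Kraus operators $WK_iW^\dagger$ and $I-WW^\dagger$, where $W$ is the product of the $W_B$ over its blocks. The new gates are symmetric. The new circuit outputs $\hat{\mc F}(\omega\otimes\kb00)$ conjugated by $\bigotimes_BW_B$, and this conjugation sends $\omega'\otimes\kb00_{\mc A}$ to $\omega'\otimes\kb00_{\mc K}$. Discarding $\mc K$ proves the claim.
\end{proof}

\section{Thermal states as sinks of charge}\label{sec3}

\subsection{Reference registers}

A \emph{register} is a charged ancilla with basis $\{\ket g\}_{g\in G}$ and action $\lambda(\gamma)\ket g=\ket{\gamma g}$. Let $\Pi$ be the projector onto its invariant vector $|G|^{-1/2}\sum_g\ket g$, and let $\tau=I/|G|$. For an operator $K$, define
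\begin{equation}\label{eq:tilde}
\tilde K=\sum_{g\in G}S(g)KS(g)^\dagger\otimes\kb gg .
\end{equation}
This operator commutes with $S(\gamma)\otimes\lambda(\gamma)$. The construction is the standard use of a quantum reference frame \cite{KMP,BRS}. Applying it to the Kraus operators of a gate $\mc G$ gives a symmetric gate $\tilde{\mc G}$. If $\mc G$ is covariant, then
\begin{equation}\label{eq:catalyst}
\tilde{\mc G}(\omega\otimes\tau)=\frac1{|G|}\sum_g\mc G^g(\omega)\otimes\kb gg=\mc G(\omega)\otimes\tau .
\end{equation}
So a maximally mixed register is a catalyst that turns covariant gates into symmetric ones (compare Ref.~\cite{SNZ}). The difficulty is that Lemma~\ref{lem:anc} supplies registers in the state $\Pi$ and needs them back in that state. We now show that any Gibbs state can convert between $\Pi$ and $\tau$.

\subsection{Every Gibbs state can absorb the charge of a register}

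The idea is to couple a site to a heat bath through operators whose orientation is set by the register. Every orientation leaves $\rho$ invariant, but the bath gains some information about which one was used. Repeating this at many sites dephases the register. The next lemma shows that each site contributes a fixed amount of dephasing, in operator norm. This is what lets us avoid any assumption about correlations in $\rho$.

We use a Lindbladian with exact detailed balance, of the kind introduced in Refs.~\cite{CKG,DLL} and applied to local recovery in Ref.~\cite{CR}, and we derive the properties that we need. A star denotes the Heisenberg-picture map, and $\rho^{1/2}$ acts as the identity on the register.

\begin{lem}\label{lem:step}
There are constants $C,\mu>0$ and $0<c<1$ with the following property. For each site $y$ and each $\ell\in\{1,2,\ldots,\infty\}$ there is a symmetric channel $\Phi_y^\ell$, acting on $\{y\}^{+\ell}$ and one register, such that:
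\begin{enumerate}
\item[(a)] $\Phi_y^\infty(\rho^{1/2}Y\rho^{1/2})=\rho^{1/2}\,\Phi_y^{\infty*}(Y)\,\rho^{1/2}$ for all $Y$.
\item[(b)] $\norm{\Phi_y^\ell-\Phi_y^\infty}_\diamond\leq Ce^{-\mu\ell}$.
\item[(c)] $\Phi_y^{\ell*}(Y\otimes\kb g{g'})=\mc M^\ell_{y,gg'}(Y)\otimes\kb g{g'}$ for linear maps $\mc M^\ell_{y,gg'}$ acting on $\{y\}^{+\ell}$, and
\begin{equation}
\norm{\mc M^\ell_{y,gg'}(I)}\leq1-c\qquad\text{whenever } g\neq g'.
\end{equation}
\end{enumerate}
If $H$ is commuting, then $\Phi_y^\infty$ acts only on $\{y\}^{+2r_0}$ and the register.
\end{lem}

\begin{proof}
Absorb $\beta$ into $H$. Let $H^\ell$ be the sum of the symmetric terms $h_x$ that are supported in $\{y\}^{+\ell}$, and let $\alpha_z(Y)=e^{izH^\ell}Ye^{-izH^\ell}$ for complex $z$. We suppress $y$ and $\ell$ where possible. All bounds below are uniform in both.

Let $V_1,\ldots,V_{q^2}$ be a Hermitian basis of the operators at $y$, orthonormal in the Hilbert--Schmidt inner product. Then $\norm{V_a}\leq1$, and $\sum_aV_aYV_a=(\Tr Y)I$ for operators $Y$ at that site. Let $f$ be the centred Gaussian density with standard deviation $s$, a constant fixed below. With $\tilde V_a$ as in Eq.~(\ref{eq:tilde}), set
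\begin{equation}
A_a=\int f(t)\,\alpha_t(\tilde V_a)\,dt .
\end{equation}
These operators are Hermitian. Let $\mc J$ be the list of the $2q^2$ operators $A_a$ and $\alpha_{i/2}(A_a)$, and define
\begin{equation}
R=\sum_{A\in\mc J}A^\dagger A,\qquad
\Theta=\int\frac{\alpha_{t+i/4}(R)}{\cosh(2\pi t)}\,dt,\qquad
\mc L(\omega)=\sum_{A\in\mc J}A\omega A^\dagger-\Theta\omega-\omega\Theta^\dagger .
\end{equation}
In an eigenbasis of $H^\ell$, with $\nu=E_j-E_k$, the integral gives
\begin{equation}\label{eq:theta}
\Theta_{jk}=\frac{e^{-\nu/4}R_{jk}}{2\cosh(\nu/4)}=\frac{R_{jk}}{1+e^{\nu/2}},\qquad
(\Theta^\dagger)_{jk}=\frac{R_{jk}}{1+e^{-\nu/2}} .
\end{equation}
Hence $\Theta+\Theta^\dagger=R$, and $\mc L$ is a Lindbladian. We take $\Phi_y^\ell=e^{t_0\mc L}$, with a constant $t_0$ fixed below. The operators $\Theta$ and $A\in\mc J$ commute with the joint symmetry and are diagonal in the register basis. So $\Phi_y^\ell$ is symmetric and has the form stated in (c).

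\emph{Proof of (a).} Let $\ell=\infty$. The map $A\mapsto A^\sharp=\rho^{1/2}A^\dagger\rho^{-1/2}$ exchanges $A_a$ and $\alpha_{i/2}(A_a)$, and $A\rho^{1/2}=\rho^{1/2}(A^\sharp)^\dagger$. Equation~(\ref{eq:theta}) gives $\Theta\rho^{1/2}=\rho^{1/2}\Theta^\dagger$. Therefore $\mc L(\rho^{1/2}Y\rho^{1/2})=\rho^{1/2}\mc L^*(Y)\rho^{1/2}$, and we exponentiate.

\emph{Proof of (b).} The Lieb--Robinson bound \cite{LR,NS} implies that, for real $t$, the operators $\alpha_t(\tilde V_a)$ defined by $H^\ell$ and by $H$ differ in norm by at most $Ce^{v|t|-\mu'\ell}$, with constants $v\geq1$ and $\mu'>0$. They also differ by at most $2$. A weighted geometric mean of these bounds gives $Ce^{|t|-\mu\ell}$, with $\mu=\mu'/v$. Shifting the contour gives
\begin{equation}\label{eq:shift}
\alpha_z(A_a)=\int f(t-z)\,\alpha_t(\tilde V_a)\,dt,\qquad |f(t-z)|=e^{(\operatorname{Im}z)^2/2s^2}f(t-\operatorname{Re}z).
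\end{equation}
So for $|\operatorname{Im}z|\leq1$ the operator $\alpha_z(A_a)$ has norm at most $C$, and differs from its value at $\ell=\infty$ by at most $Ce^{|\operatorname{Re}z|-\mu\ell}$. The same bounds hold for
\begin{equation}\label{eq:Rshift}
\alpha_{t+i/4}(R)=\sum_a\left[\alpha_{t+i/4}(A_a)^2+\alpha_{t-i/4}(A_a)\,\alpha_{t+3i/4}(A_a)\right].
\end{equation}
Since $e^{|t|}/\cosh(2\pi t)$ is integrable, we obtain $\norm{\mc L^\ell}_\diamond\leq C$ and $\norm{\mc L^\ell-\mc L^\infty}_\diamond\leq Ce^{-\mu\ell}$. Duhamel's formula then gives (b).

If $H$ is commuting and $\ell=\infty$, then $\alpha_t(\tilde V_a)$ acts only on $\{y\}^{+2r_0}$ and the register, for all $t$. Equations~(\ref{eq:shift}) and (\ref{eq:Rshift}) then give the last claim of the lemma.

\emph{Proof of (c).} Write $A^g$ for the block of an operator $A$ at register value $g$, and let $g\neq g'$. We have $\mc L^*(I\otimes\kb g{g'})=Z\otimes\kb g{g'}$, where $Z=\sum_{A\in\mc J}A^{g\dagger}A^{g'}-\Theta^{g\dagger}-\Theta^{g'}$. Using $\Theta+\Theta^\dagger=R$,
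\begin{equation}
Z+Z^\dagger=-\sum_{A\in\mc J}(A^g-A^{g'})^\dagger(A^g-A^{g'})\leq-\sum_a(A_a^g-A_a^{g'})^2 .
\end{equation}
For the operators $\tilde V_a$, Eq.~(\ref{eq:kappa}) gives
\begin{equation}
\sum_a(\tilde V_a^g-\tilde V_a^{g'})^2=2qI-\left[\Tr u(g^{-1}g')\;u(gg'^{-1})+\text{h.c.}\right]\geq2\kappa qI .
\end{equation}
Also $\norm{A_a}\leq1$ and $\|A_a-\tilde V_a\|\leq s\,\|[H^\ell,\tilde V_a]\|\leq C_0s$, with $C_0>0$ independent of $s$. So the two sums of squares differ in norm by at most $8q^2C_0s$. Fix $s=\kappa/(8qC_0)$. Then $Z+Z^\dagger\leq-\kappa qI$, and hence $\norm{I+t_0Z}^2\leq1-\kappa qt_0+Ct_0^2$. By Taylor's theorem,
\begin{equation}
\norm{\mc M^\ell_{y,gg'}(I)}\leq\norm{I+t_0Z}+\tfrac12t_0^2\norm{\mc L}_\diamond^2\leq1-\tfrac12\kappa qt_0+Ct_0^2 .
\end{equation}
A small enough constant $t_0$ gives (c).
\end{proof}

We now amplify this dephasing. For $0<\eta\leq1/2$, and a large enough constant $C_1$, define
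\begin{equation}\label{eq:ell}
\ell_\eta=\begin{cases}\lceil C_1\log^{1/D}(1/\eta)\rceil&\text{if $H$ is commuting,}\\ \lceil C_1\log(1/\eta)\rceil&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:sink}
Let $L\geq\ell_\eta$. For each site $x$ there are symmetric gates $\mc D_x$ and $\mc R_x$, acting on $\{x\}^{+\ell_\eta}$ and one register, such that
\begin{equation}
\norm{\mc D_x(\rho\otimes\Pi)-\rho\otimes\tau}_1\leq\eta,\qquad
\norm{\mc R_x(\rho\otimes\tau)-\rho\otimes\Pi}_1\leq\eta .
\end{equation}
\end{lem}

\begin{proof}
Choose sites $y_1,\ldots,y_m$ near $x$ and let $\Phi=\Phi^\infty_{y_1}\cdots\Phi^\infty_{y_m}$. By Lemma~\ref{lem:step}(a) and (c),
\begin{equation}
\Phi(\rho\otimes\kb g{g'})=\rho^{1/2}F_{gg'}\rho^{1/2}\otimes\kb g{g'},\qquad
F_{gg'}=\mc M^\infty_{y_1,gg'}\cdots\mc M^\infty_{y_m,gg'}(I).
\end{equation}
Heisenberg-picture channels are unital, so $F_{gg}=I$. We claim that the sites can be chosen so that
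\begin{equation}\label{eq:F}
\norm{F_{gg'}}\leq(1-c^2)^m\qquad\text{for }g\neq g'.
\end{equation}

If $H$ is commuting, take the $y_j$ from a cubic grid of spacing $4r_0+1$, within distance $O(m^{1/D})$ of $x$. The maps have disjoint supports, so $F_{gg'}$ is a tensor product and its norm is at most $(1-c)^m$.

In general, put the $y_j$ along a coordinate axis through $x$, with a constant spacing $3\ell_0$. We will have $6m\ell_0\leq L$. Fix $g\neq g'$ and expand $\mc M^\infty_{y_j}$ as a finite sum $\sum_{k\geq0}\mc M_{j,k}$, where
\begin{equation}
\mc M_{j,0}=\mc M_{y_j}^{\ell_0},\qquad \mc M_{j,k}=\mc M_{y_j}^{(k+1)\ell_0}-\mc M_{y_j}^{k\ell_0}\quad(k\geq1).
\end{equation}
The map $\mc M_{j,k}$ acts within distance $(k+1)\ell_0$ of $y_j$. Its norm, induced by the operator norm, is at most $1$ for $k=0$. By Lemma~\ref{lem:step}(b), it is at most $Ce^{-\mu k\ell_0}$ for $k\geq1$.

Consider a term $\mc M_{1,k_1}\cdots\mc M_{m,k_m}(I)$. Call $j$ \emph{free} if $k_j=0$ and $|j-i|>k_i$ for all $i\neq j$. For such $j$ we have $3\ell_0|j-i|>(k_i+2)\ell_0$, so the support of $\mc M_{j,0}$ is disjoint from all the others. It therefore contributes a tensor factor $\mc M_{j,0}(I)$ of norm at most $1-c$. An index with $k_i\geq1$ prevents at most $2k_i+1\leq3k_i$ indices from being free, so at least $m-3\sum_ik_i$ indices are free. Summing over all terms,
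\begin{equation}
\norm{F_{gg'}}\leq(1-c)^m\Big[1+C\sum_{k\geq1}(1-c)^{-3k}e^{-\mu k\ell_0}\Big]^m .
\end{equation}
The constants $c$, $C$ and $\mu$ do not depend on $\ell_0$. So a large constant $\ell_0$ makes the bracket at most $1+c$, which proves Eq.~(\ref{eq:F}).

Let $\mc D_x=\Phi^\ell_{y_1}\cdots\Phi^\ell_{y_m}$, with $\ell=\infty$ if $H$ is commuting. Let $\xi$ be a register state whose diagonal is uniform. Since $\|\rho^{1/2}F\rho^{1/2}\|_1\leq\norm F$,
\begin{equation}\label{eq:dephase}
\norm{\mc D_x(\rho\otimes\xi)-\rho\otimes\tau}_1\leq|G|(1-c^2)^m+Cme^{-\mu\ell}\leq\eta/|G|
\end{equation}
for a suitable $m=O(\log(1/\eta))$ and, in the general case, $\ell=O(\log(1/\eta))$. For large enough $C_1$ the sites fit in the lattice, and $\mc D_x$ acts within distance $\ell_\eta$ of $x$. Taking $\xi=\Pi$ gives the first claim.

To reset the register, we test whether it is in the state $\Pi$ and dephase it again on failure. With $\Pi^\perp=I-\Pi$, one round is the symmetric channel
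\begin{equation}
\mc S(\omega)=\Pi\omega\Pi+\mc D_x(\Pi^\perp\omega\Pi^\perp).
\end{equation}
It fixes $\rho\otimes\Pi$. The state $\Pi^\perp/(|G|-1)$ has uniform diagonal. So by Eq.~(\ref{eq:dephase}), the errors $e_n=\norm{\mc S^n(\rho\otimes\tau)-\rho\otimes\Pi}_1$ satisfy
\begin{equation}
e_n\leq(1-|G|^{-1})\,(e_{n-1}+\eta/|G|).
\end{equation}
Thus $\limsup_ne_n\leq(1-|G|^{-1})\eta<\eta$. We take $\mc R_x=\mc S^n$ for large $n$. This is a single gate with the same support as $\mc D_x$.
\end{proof}

Lemma~\ref{lem:sink} also compares the two ensembles. Let $\hat P$ be the projector onto the invariant vectors of the system together with its ancillas. Then $\hat P(\rho\otimes\Pi)=P\rho\otimes\Pi$. By Eq.~(\ref{eq:pull}), $\mc D_x$ maps this operator to within $\eta$ of $\hat P(\rho\otimes\tau)$. Now trace out the register and the ball $B=\{x\}^{+\ell_\eta}$. Since $\Tr\lambda(g)=0$ for $g\neq e$, we find $\norm{\Tr_B(P\rho-\rho/|G|)}_1\leq\eta$. In particular $|\Tr(P\rho)-1/|G||\leq\eta$, and so
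\begin{equation}\label{eq:ens}
\norm{\,|G|P\rho-\rho^+}_1\leq|G|\eta,\qquad \norm{\Tr_B(\rho^+-\rho)}_1\leq2|G|\eta .
\end{equation}
At every nonzero temperature, the two ensembles agree once a ball of logarithmic radius is removed.

\subsection{Strong and weak symmetry define the same thermal phases}

Part (b) of the next theorem uses two known results. Nishikawa and Kuwahara \cite[Theorem 1]{NK} prove that, for the Gibbs state of any finite-range Hamiltonian and any partition $\Lambda=X\sqcup Y\sqcup Z$, the conditional mutual information obeys
\begin{equation}\label{eq:markov}
I(X:Z|Y)_\rho\leq CNe^{-\operatorname{dist}(X,Z)/C}.
\end{equation}
Fawzi and Renner \cite{FR} prove that for any state there is a channel from $Y$ to $XY$ that maps $\rho_{YZ}$ to within $2\,I(X:Z|Y)_\rho^{1/2}$ of $\rho_{XYZ}$ in trace norm. Neither result is needed for part (a) or for Theorems~\ref{thm:main} and \ref{thm:opt}.

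\begin{thm}\label{thm:equiv}
Let $\sigma$ and $\rho$ be Gibbs states of symmetric finite-range Hamiltonians at nonzero temperatures, and let $0<\epsilon\leq1/2$.
\begin{enumerate}
\item[(a)] If a covariant circuit of depth $r$ maps $\sigma$ to within $\delta$ of $\rho$, then a symmetric circuit of depth $O(r+\log(N/\epsilon))$ maps $\sigma^+$ to within $|G|\delta+\epsilon$ of $\rho^+$.
\item[(b)] If a symmetric circuit of depth $r$ maps $\sigma^+$ to within $\delta$ of $\rho^+$, then a covariant circuit of depth $O(r+\log(N/\epsilon))$ maps $\sigma$ to within $\delta+\epsilon$ of $\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $\eta=\epsilon/(4|G|N)$, and take the larger of the two values of $\ell_\eta$. If $L<\ell_\eta$, one global gate suffices. For (a) it measures $P$ and on success replaces the state by $\rho^+$. For (b) it replaces the state by $\rho$. So assume that $L\geq\ell_\eta$.

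(a) Let the covariant circuit end by resetting its ancillas to $\ket0$, which is a covariant operation. Add a register in the state $\Pi$ at every site, and apply three stages.
\begin{enumerate}
\item Apply the gate $\mc D_x$ for $\sigma$ to each register.
\item Run the covariant circuit with each gate $\mc G$ replaced by $\tilde{\mc G}$, using a register at one of its sites.
\item Apply the gate $\mc R_x$ for $\rho$ to each register.
\end{enumerate}
All gates are symmetric, and by (F1) the depth is $O(r+\ell_\eta)$. Include the registers in $\ket0$. By Lemma~\ref{lem:sink} and Eq.~(\ref{eq:catalyst}), the circuit maps $\sigma\otimes\kb00$ to within $\delta+2N\eta$ of $\rho\otimes\kb00$. Multiply by $|G|\hat P$ and use Eqs.~(\ref{eq:pull}) and (\ref{eq:ens}). The circuit then maps $\sigma^+\otimes\kb00$ to within
\begin{equation}
|G|(\delta+2N\eta+2\eta)\leq|G|\delta+\epsilon
\end{equation}
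of $\rho^+\otimes\kb00$. Lemma~\ref{lem:anc} removes the charged ancillas.

(b) Let $\mc F$ be the symmetric circuit, and let $X=B^{+r}$ with $B$ as in Eq.~(\ref{eq:ens}). The output of $\mc F$ outside $X$ depends only on its input outside $B$. Applying Eq.~(\ref{eq:ens}) to both states gives
\begin{equation}
\norm{\Tr_X(\mc F(\sigma)-\rho)}_1\leq\delta+4|G|\eta\leq\delta+\epsilon/2 .
\end{equation}
By Eq.~(\ref{eq:markov}) and the Fawzi--Renner theorem, there is a gate acting within distance $O(\log(N/\epsilon))$ of $X$ that starts by discarding $X$ and maps $\rho$ to within $\epsilon/2$ of itself. Its twirl has the same properties, because $\rho$ is invariant. Symmetric gates are covariant, so $\mc F$ followed by this twirl is the required circuit.
\end{proof}

As a first consequence, SPT entanglers act trivially on every thermal phase.

\begin{cor}\label{cor:qca}
Let $U$ be a unitary that commutes with the symmetry, and suppose that conjugation by $U$ or $U^\dagger$ enlarges supports by at most a constant distance. For every symmetric finite-range $H$ and every $T>0$, the symmetric Gibbs ensembles of $H$ and $UHU^\dagger$ can be converted into each other, with error $\epsilon$, by symmetric circuits of depth $O(\log(N/\epsilon))$.
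\end{cor}

\begin{proof}
Add a second copy of the lattice, each site of which is half of a maximally entangled ancilla in the representation $u\otimes\bar u$. Let $\Sigma_x$ swap the two copies of site $x$. We use the identity \cite{ANW}
\begin{equation}
U\otimes U^\dagger=\prod_x\Sigma_x\;\prod_x(U^\dagger\otimes I)\Sigma_x(U\otimes I).
\end{equation}
Each product consists of commuting local unitaries that commute with $S(g)\otimes S(g)$. Discarding the ancillas gives a covariant circuit of constant depth that implements $U$ exactly. The same holds for $U^\dagger$, and Theorem~\ref{thm:equiv}(a) applies.
\end{proof}

\section{Absence of SPT-order at nonzero temperature}\label{sec4}

We now show that weak symmetry is no obstacle to preparing a trivial state, and combine this with the sinks of the previous section.

\subsection{Covariant preparation of trivial states}

Twirling the gates in Definition~\ref{def:triv} does not work, because the intermediate states need not be invariant. We instead grow $\rho$ region by region, so that each gate only has to turn one marginal of $\rho$ into another. Such extension maps were developed for state learning in Refs.~\cite{KKR,Hu}, and the construction of $\Gamma_0$ below follows their idea. The point for us is that marginals of $\rho$ are invariant, so these maps can be twirled independently of each other.

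Write $d_Y(\omega,\omega')=\norm{\Tr_{\Lambda\setminus Y}(\omega-\omega')}_1$ for the distance between two states on a region $Y$.

\begin{lem}\label{lem:patch}
Let $\rho$ commute with the symmetry and be $(r,\delta)$ trivial without symmetry. For any $Y,Q\subseteq\Lambda$ there is a covariant gate $\Gamma$ on $Q^{+2r}$ such that, for every state $\omega$,
\begin{equation}\label{eq:patch}
d_{Y'}(\Gamma(\omega),\rho)\leq d_Y(\omega,\rho)+2\delta,\qquad\text{where}\quad Y'=Q\cup Y^{-3r}\cup(Y\setminus Q^{+2r}).
\end{equation}
\end{lem}

\begin{proof}
For $X\subseteq\Lambda$, let $F(X)$ be the future cone of $X$ in the circuit of Definition~\ref{def:triv}. This is the smallest set of gates that contains every gate meeting $X$, and every later gate that overlaps one of its members. Its gates lie in $X^{+r}$, and $F(X_1\cup X_2)=F(X_1)\cup F(X_2)$.

Let $\pi[X]$ be the output of the circuit when $F(X)$ is omitted. In this state the sites of $X$ are still in their initial product state. Let $\mc C_X$ apply the gates of $F(X)$ in order, so that $\mc C_X(\pi[X])=\pi_n$. Let $\mc C_X'$ apply their reversals $\mc G'$ in the opposite order. We first show that
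\begin{equation}\label{eq:undo}
\norm{\mc C'_X(\rho)-\pi[X]}_1\leq\delta .
\end{equation}
Let $\mc O_t$ apply the gates outside $F(X)$ in the layers after $t$, and put $\omega_t=\mc O_t(\pi_t)$. Then $\omega_n=\pi_n$ and $\omega_0=\pi[X]$. A gate of $F(X)$ in layer $t$ is disjoint from every gate of $\mc O_{t-1}$. Taking products over the gates of $F(X)$ in layer $t$, we therefore have
\begin{equation}
\Big(\prod\mc G'\Big)(\omega_t)=\mc O_{t-1}\Big(\prod\mc G'\mc G\Big)(\pi_{t-1}).
\end{equation}
This is within $\sum\norm{\mc G'\mc G(\pi_{t-1})-\pi_{t-1}}_1$ of $\omega_{t-1}$. Summing over $t$ and using Eq.~(\ref{eq:rev}) proves Eq.~(\ref{eq:undo}).

Now take $X=Q^{+r}$, $X_1=X\cap Y^{-r}$ and $X_2=X\setminus Y^{-r}$. Let $\Gamma_0$ apply $\mc C'_{X_1}$, then reset $X$ to its initial product state, and then apply $\mc C_X$. It is supported on $Q^{+2r}$. Put $\Delta=d_Y(\omega,\rho)+\delta$ and follow the three steps.
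\begin{enumerate}
\item The map $\mc C'_{X_1}$ acts inside $Y$. By Eq.~(\ref{eq:undo}), its output is within $\Delta$ of $\pi[X_1]$ on $Y$. The state $\pi[X_1]$ is obtained from $\pi[X]$ by applying the gates of $F(X)\setminus F(X_1)\subseteq F(X_2)$. So the output is within $\Delta$ of $\pi[X]$ on $Y\setminus X_2^{+r}$.
\item After the reset, the state is within $\Delta$ of $\pi[X]$ on $W=X\cup(Y\setminus X_2^{+r})$.
\item The output of $\mc C_X$ on $Y'$ depends only on its input on $W$. Indeed $Q^{+r}=X$, and $(Y^{-3r})^{+r}\subseteq Y^{-2r}\subseteq Y\setminus X_2^{+r}$, while the sites of $Y\setminus Q^{+2r}$ lie in $W$ and are untouched. So the final state is within $\Delta$ of $\pi_n$ on $Y'$.
\end{enumerate}
Since $\norm{\pi_n-\rho}_1\leq\delta$, the gate $\Gamma_0$ satisfies Eq.~(\ref{eq:patch}) for every $\omega$. Both $\rho$ and the distances $d_Y$, $d_{Y'}$ are invariant under the onsite symmetry. So every $\Gamma_0^g$ satisfies Eq.~(\ref{eq:patch}) too, and by convexity so does the twirl $\Gamma$.
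\end{proof}

\begin{lem}\label{lem:cov}
Under the same assumptions, there is a covariant circuit $\mc E$ of depth $O(r)$ such that $\norm{\mc E(\omega)-\rho}_1\leq2N\delta$ for every state $\omega$.
\end{lem}

\begin{proof}
Let $b=3r\cdot2^D$ and use cells of width $2b+7r$. Start with $Y=\emptyset$, for which $d_Y=0$, and visit the cells colour by colour. At each cell, apply Lemma~\ref{lem:patch} with $Q$ equal to the $b$-neighbourhood of the cell, and replace $Y$ by $Y'$.

The sets $Q$ of one colour are more than $7r$ apart, so their gates form a single layer. Each step changes $Y$ only inside $Q^{+2r}$, and the change depends only on $Y\cap Q^{+5r}$. So steps of the same colour do not affect each other. If $Y_k$ is the region reached after colour $k$, it follows that $Y_k$ contains $Y_{k-1}^{-3r}$ and all the sets $Q$ of colour $k$.

Later colours shrink each $Q$ by at most $b$ in total. So the final region contains every cell and equals $\Lambda$. There are at most $N$ steps, and each adds at most $2\delta$ to the error.
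\end{proof}

\subsection{The general no-go theorem}

\begin{thm}\label{thm:main}
Let $H$ be a finite-range Hamiltonian with a finite onsite symmetry group $G$, let $T>0$, and let $0<\epsilon\leq1/2$. If the Gibbs state $\rho$ is $(r,\delta)$ trivial without symmetry, then $\rho^+$ is $(r',\,\epsilon+2|G|N\delta)$ universally SPT-trivial, with
\begin{equation}
r'=O\big(r+\log(N/\epsilon)\big).
\end{equation}
If $H$ is commuting, then $r'=O\big(r+\log^{1/D}(N/\epsilon)\big)$.
\end{thm}

\begin{proof}
Set $\eta=\epsilon/(4|G|N)$. As before, one global gate suffices if $L<\ell_\eta$. Otherwise, let $\omega$ lie in the symmetric sector, and add a register in the state $\Pi$ at every site.

First, for every pair of neighbouring sites $x,y$, measure the value of $g_x^{-1}g_y$ on the registers and forget the outcome. These gates are symmetric and commute, so this takes constant depth. A matrix element $\kb{\mathbf g'}{\mathbf g}$ of $\Pi^{\otimes N}$ survives exactly when there is one $\gamma\in G$ with $g'_x=\gamma g_x$ for all $x$. Since $S(\gamma)\omega=\omega$, the resulting state is
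\begin{equation}\label{eq:scramble}
\omega\otimes\sum_{\gamma\in G}\lambda(\gamma)^{\otimes N}\tau^{\otimes N}=|G|\,\hat P\,(\omega\otimes\tau^{\otimes N}).
\end{equation}

Second, run the circuit $\mc E$ of Lemma~\ref{lem:cov} with each gate $\mc G$ replaced by $\tilde{\mc G}$. Third, apply $\mc R_x$ to every register. By Eq.~(\ref{eq:catalyst}) and Lemmas~\ref{lem:sink} and \ref{lem:cov}, these two stages map $\omega\otimes\tau^{\otimes N}$ to within $2N\delta+N\eta$ of $\rho\otimes\Pi^{\otimes N}$.

Their gates are symmetric. So by Eq.~(\ref{eq:pull}), they map the state in Eq.~(\ref{eq:scramble}) to within $|G|(2N\delta+N\eta)$ of $|G|P\rho\otimes\Pi^{\otimes N}$. By Eq.~(\ref{eq:ens}), the distance from $\rho^+\otimes\Pi^{\otimes N}$ is at most
\begin{equation}
|G|(2N\delta+N\eta+\eta)\leq2|G|N\delta+\epsilon .
\end{equation}
The circuit does not depend on $\omega$ and has depth $O(r+\ell_\eta)$. Lemma~\ref{lem:anc} removes the registers, and Eq.~(\ref{eq:ell}) gives the two bounds on $r'$.
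\end{proof}

In particular, if $\rho$ is in the trivial phase, then $\rho^+$ is SPT-trivial with polylogarithmic depth and an error smaller than any inverse power of $L$. The temperature enters only through Lemma~\ref{lem:sink}. Lemma~\ref{lem:cov} applies equally to pure SPT states, whose protection must therefore come from their inability to absorb charge.

Some hypothesis on $\rho$ is necessary. If $\rho^+$ is universally SPT-trivial at low depth, then Theorem~\ref{thm:equiv}(b) shows that $\rho$ has a low-depth preparation from the maximally mixed state.

At high temperature the conclusion holds for every $H$. Kim, Yang and Lee \cite[Theorem 2]{KYL} prove that, for $\beta J$ below an explicit constant, Eq.~(\ref{eq:markov}) holds for all disjoint $X,Y,Z$, whether or not they cover $\Lambda$. In the notation of Lemma~\ref{lem:patch}, let $\Gamma_0$ discard $Q$ and rebuild it from $(Y\cap Q^{+2r})\setminus Q$ with the Fawzi--Renner channel. This gate satisfies Eq.~(\ref{eq:patch}) with $r=O(\log(N/\delta))$, and that is all we used from Definition~\ref{def:triv}. So in this regime $\rho^+$ is $(O(\log(N/\epsilon)),\epsilon)$ universally SPT-trivial.

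\subsection{Optimal depth for the group cohomology models}

Consider a group cohomology model \cite{CGLW} on a periodic triangulation with $n$ vertices per unit cell. Each vertex $v$ carries the regular representation, so $u=\lambda^{\otimes n}$. The Hamiltonian used in Ref.~\cite{RYKB} is
\begin{equation}\label{eq:coh}
H=UH_0U^\dagger,\qquad H_0=\sum_v(I-2\Pi_v),
\end{equation}
where $U$ is a unitary circuit of constant depth $r_1$ that commutes with $S(g)$ as a whole. We use nothing else about $U$.

\begin{thm}\label{thm:opt}
Let $H$ be as in Eq.~(\ref{eq:coh}), with $0<\beta<\infty$. Then $\rho^+$ is $(O(\log^{1/D}(N/\epsilon)),\epsilon)$ universally SPT-trivial for all $0<\epsilon\leq1/2$. Conversely, any symmetric circuit $\mc F$ with $\norm{\mc F(P/\Tr P)-\rho^+}_1\leq1$ has depth $\Omega(\log^{1/D}N)$.
\end{thm}

\begin{proof}
The Hamiltonian is commuting, and $\rho$ is obtained from a product state by the circuit $U$. So $\rho$ is $(r_1,0)$ trivial without symmetry, and Theorem~\ref{thm:main} gives the upper bound.

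For the lower bound, let $\mc F$ have depth $r$ and put $b=2(r+r_1)+1$. We may assume that $3b\leq L$. Place $M=\lfloor L/3b\rfloor^D$ boxes of side $b$ on a grid of spacing $3b$. Fix $g\neq e$, let $S_B(g)$ be the symmetry restricted to a box $B$, and define
\begin{equation}
O_B=US_B(g)U^\dagger,\qquad \bar O=\frac1M\sum_BO_B .
\end{equation}
The $O_B$ are commuting unitaries, so $\bar O$ is normal and can be measured.

In the state $\rho$, the $O_B$ are independent and have mean $\theta^{b^D}$, where
\begin{equation}
\theta=\left(\frac{e^{2\beta}-1}{e^{2\beta}+|G|-1}\right)^n\in(0,1).
\end{equation}
Also $\Tr(P\rho)=(1+(|G|-1)\theta^N)/|G|$, so $\rho^+\leq|G|\rho$. The mean of $|\bar O-\theta^{b^D}|^2$ in $\rho^+$ is therefore at most $|G|/M$.

Now write $O_B=S(g)\,US_{\Lambda\setminus B}(g)^\dagger U^\dagger$. Since $\mc F$ is symmetric,
\begin{equation}
\mc F^*(O_B)=S(g)\,\mc F^*\big(US_{\Lambda\setminus B}(g)^\dagger U^\dagger\big).
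\end{equation}
The last factor acts trivially on the central site of $B$. So $\mc F^*(O_B)$ contains the traceless tensor factor $u(g)$ at that site. It is also supported on $B^{+(r+r_1)}$, and for distinct boxes the causal cones are disjoint, so $\mc F^*(O_B^\dagger O_{B'})=\mc F^*(O_B)^\dagger\mc F^*(O_{B'})$. Every marginal of $P/\Tr P$ on a proper subset of $\Lambda$ is maximally mixed. Hence $O_B^\dagger O_{B'}$ has mean zero in $\mc F(P/\Tr P)$ for $B\neq B'$, and $|\bar O|^2$ has mean $1/M$.

Let $p=4\theta^{-2b^D}/M$. By Chebyshev's inequality, the event $|\bar O|>\theta^{b^D}/2$ has probability at least $1-|G|p$ in $\rho^+$, and at most $p$ in $\mc F(P/\Tr P)$. By hypothesis these probabilities differ by at most $1/2$. Therefore
\begin{equation}
\frac N{(6b)^D}\leq M\leq8(|G|+1)\,\theta^{-2b^D},
\end{equation}
which gives $b^D=\Omega(\log N)$.
\end{proof}

For inverse polynomial error, the optimal depth in Definition~\ref{def:spt} is thus $\Theta(\log^{1/D}L)$ for these models. So the logarithmic term in Theorem~\ref{thm:main} cannot be improved for commuting Hamiltonians in any dimension, or for general Hamiltonians in one dimension. The lower bound uses the infinite-temperature input, and we make no such claim for other inputs.

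\section{Outlook}\label{sec5}

The thermal instability found in Ref.~\cite{RYKB} does not depend on exact solvability. It follows from two general facts: every Gibbs state can absorb charge locally, and every invariant trivial state has a covariant preparation. The first of these concerns a group of fixed size that acts on all sites at once. It does not extend to the extensive group of a 1-form symmetry, and so it is consistent with the thermal order of the three-dimensional cluster model \cite{RYKB}.

Several questions remain. We have treated finite unitary symmetries of spin systems, leaving open continuous and antiunitary symmetries and fermions. For noncommuting Hamiltonians in $D\geq2$, we do not know whether $\log N$ can be lowered to $\log^{1/D}N$. Like Ref.~\cite{RYKB}, we measure a gate by its range, and we have not bounded the cost of compiling our gates into two-body gates. Finally, Theorem~\ref{thm:equiv} also applies to Gibbs states with intrinsic topological order. It reduces the classification of symmetry-enriched thermal phases to the weakly symmetric case, which may help in deciding when an onsite symmetry can improve a quantum memory.

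\end{document}
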